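\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{A Short Proof that the Discrete Fr\'echet Distance\\ Can Be Computed in Subquadratic Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The discrete Fr\'echet distance measures how close two sequences of points can stay to each other while both are traversed in order. Agarwal, Ben Avraham, Kaplan and Sharir showed that for planar sequences of lengths $m\le n$, with $m$ not too small, it can be computed in $O(mn\log\log n/\log n)$ time and $O(m+n)$ space. Their proof uses arrangements of disks, finite automata, and a distance-selection algorithm based on parametric search.

We give a short deterministic proof, valid for all $m\ge\log^2 n$, that needs none of these tools. It rests on one elementary fact: a few given points can be sorted by their distance from a query point with two binary searches. This fact speeds up the standard dynamic program, and it also supplies the thresholds on which that program is run. The only outside result we use is linear-time median finding.
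\end{abstract}

\section{Introduction}
\label{sec:intro}

\paragraph{Problem statement.}
We are given planar point sequences $A=(a_1,\ldots,a_m)$ and $B=(b_1,\ldots,b_n)$, with $m\le n$. Consider the $m\times n$ matrix of Euclidean distances $d_{ij}=\|a_i-b_j\|$. A \emph{staircase} is a sequence of cells of this matrix that leads from $(1,1)$ to $(m,n)$ and increases exactly one index by $1$ in each step. The \emph{discrete Fr\'echet distance} between $A$ and $B$ is
\[
\delta^*=\min_{\text{staircases }\pi}\ \max_{(i,j)\in\pi} d_{ij}.
\]
The \emph{decision problem} asks whether $\delta^*\le\delta$, for a given $\delta$.

\paragraph{Remark.}
As in~\cite{ABKS}, the model is the real RAM in which integers of $O(\log n)$ bits can be added, shifted and used as array indices in constant time. Distances are only compared, so their squares can be used throughout. Logarithms are to base $2$, and $n$ exceeds a suitable constant. We do not assume general position.

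\paragraph{Background.}
Alt and Godau~\cite{AG} computed the continuous Fr\'echet distance in $O(mn\log n)$ time, and Eiter and Mannila~\cite{EM} gave an $O(mn)$ dynamic program for the discrete one. The first subquadratic algorithm for $\delta^*$ is due to Agarwal et al.~\cite{ABKS}. They solve the decision problem in $O(mn\log\log n/\log^2 n)$ time, by a geometric form of the Four Russians technique~\cite{ADKF,MP}. They then make $O(\log n)$ decisions, at thresholds found by the distance-selection algorithm of~\cite{AASS}.

Buchin et al.~\cite{BBMM} restated the decision procedure in terms of small boxes and their signatures, and adapted the approach to the continuous problem; see also Cheng and Huang~\cite{CH25}. Bringmann~\cite{Bri} showed that $O(n^{2-\varepsilon})$ time is impossible under the Strong Exponential Time Hypothesis. Recently, Chan and Hair~\cite{CH26} computed $\delta^*$ in $O(n^2(\log\log n)^2/\log^2 n)$ time for $m=n$. Their algorithm is faster than that of~\cite{ABKS}, but it calls both the decision procedure of~\cite{ABKS} and distance selection as subroutines, and adds a further stage to them.

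\paragraph{Our results.}
We prove from scratch that $\delta^*$ can be computed deterministically in $O(m+n)$ space and
\[
O\!\left(\frac{(m+\log^2 n)\,n\log\log n}{\log n}\right)
\]
time. For $m\ge\log^2 n$ this is $O(mn\log\log n/\log n)$, the bound of the main theorem of~\cite{ABKS}.

That theorem is stated for all $m\le n$, but some restriction is necessary: for $m=1$ the stated bound is $o(n)$, and all of $B$ must be read. Our additive term is also implicit in~\cite{ABKS}, where each decision is charged $O(n\log\log n)$ time however short $A$ is. In addition, each selection is charged $O(n^{3/2}\log^3 n)$ time there. So our proof covers every pair of sizes for which that analysis gives the stated bound, and more.

\paragraph{A brief sketch of the proof.}
Cut the matrix into \emph{layers} of about $\log^2 n$ rows. Within a layer, the columns have only polylogarithmically many sorted orders, and the order of a column can be found in $O(\log\log n)$ time. We use this twice.
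\begin{itemize}
\item The entries of a column that are at most $\delta$ form a prefix of its order, so they have a short name. The dynamic program therefore meets the same small tiles repeatedly, and a cache makes it fast.
\item The entries of a column that are still candidates for $\delta^*$ form an interval of its order, so their median can be read off. Weighted medians of these medians give the next threshold.
\end{itemize}
The first use replaces the two levels of disk arrangements in~\cite{ABKS}, the maps between their faces, and the automata. The second replaces distance selection and the parametric search inside it.

The three scales of Section~\ref{sec:decision} (layers, blocks and groups of columns), and the idea of naming a column by a cell of an arrangement, come from~\cite{ABKS}. Tables indexed by tiles, and labels that record an ordering, appear in~\cite{BBMM,CH25,CH26}. Lemma~\ref{lem:sort} is the slab method of Dobkin and Lipton~\cite{DL} applied to bisectors. Treating distance problems by point location in small groups goes back to Yao~\cite{Yao} and, for selection, to Chazelle~\cite{Cha}. Searching sorted lists by weighted medians is classical~\cite{GM,JM}. Our contribution is to let one structure, independent of $\delta$, serve both halves of the algorithm.

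\paragraph{Organization.}
Section~\ref{sec:decision} proves the geometric lemma and solves the decision problem. Section~\ref{sec:opt} computes $\delta^*$. Section~\ref{sec:discussion} mentions two extensions and some open questions.

\section{The decision procedure}
\label{sec:decision}

Fix $\delta$, and call the cell $(i,j)$ \emph{free} if $d_{ij}\le\delta$. Put $M_{0,1}=1$, put $M_{i,j}=0$ everywhere else in row $0$ and column $0$, and for $i,j\ge1$ let
\begin{equation}
\label{eq:dp}
M_{i,j}=[\,d_{ij}\le\delta\,]\wedge\bigl(M_{i-1,j}\vee M_{i,j-1}\bigr).
\end{equation}
By induction, $M_{i,j}=1$ if and only if $(i,j)$ can be reached from $(1,1)$ by staircase steps using only free cells. Hence $\delta^*\le\delta$ if and only if $M_{m,n}=1$.

\subsection{Sorting the columns of a layer}

The following lemma contains all the geometry that we need.

\begin{lemma}
\label{lem:sort}
Given $s\ge2$ points in the plane, we can build in $s^{O(1)}$ time a list of $O(s^6)$ orderings of these points, and a structure that answers the following query in $O(\log s)$ time: given a point $q$, return the index of a listed ordering along which the distance from $q$ is nondecreasing.
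\end{lemma}

\begin{proof}
Draw the perpendicular bisector of every two points that do not coincide, and draw a vertical line through every crossing of two bisectors. These vertical lines, together with any vertical bisectors, cut the plane into $O(s^4)$ slabs. The other bisectors do not cross inside a slab, so they cut it into $O(s^2)$ possibly unbounded trapezoids, ordered from bottom to top.

For each trapezoid, sort the given points by distance from one of its interior points. No bisector meets the interior, so this ordering is valid throughout the interior, and by continuity on the boundary as well. One binary search among the slabs and another within a slab find a closed trapezoid containing $q$.
\end{proof}

Set $h=\lceil\frac14\log n\rceil$ and $s=h^2$. A \emph{label} is a pair $(o,k)$, where $o$ is the index of an ordering in Lemma~\ref{lem:sort} and $0\le k\le s$. There are $O(s^7)$ labels, so each can be written with $\lambda=O(\log\log n)$ bits. Set $\tau=\lceil h/\lambda\rceil$, so that
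\[
\tau\le h,\qquad \tau\lambda\le h+\lambda,\qquad h/\tau\le\lambda .
\]

Repeating the last point of $A$ or of $B$ does not change $\delta^*$. We use this to pad $m$ to a multiple of $s$ and $n$ to a multiple of $\tau$. We then cut the rows into \emph{layers} of $s$ consecutive rows, each layer into $h$ \emph{blocks} of $h$ consecutive rows, and the columns into \emph{groups} of $\tau$ consecutive columns.

To \emph{sort a layer}, apply Lemma~\ref{lem:sort} to its $s$ points of $A$ and query with every $b_j$. This takes $O(n\log\log n)$ time and $O(n)$ space. Afterwards each column of the layer behaves as a sorted array: its $t$-th smallest entry is available in constant time, and a binary search in it takes $O(\log\log n)$ time.

\subsection{Handling a layer}

Suppose that we know the row of $M$ just above a layer, stored as one $\tau$-bit word per group. We compute the last row of the layer in the same form.

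Sort the layer. Give column $j$ the label $(o,k)$, where $o$ is the index of its ordering and $k$ is its number of free cells in the layer, found by binary search. These free cells are the first $k$ in ordering $o$. Thus \emph{columns with equal labels are free in the same rows of the layer}. Pack the $\tau$ labels of each group into one word. All this takes $O(n\log\log n)$ time.

A \emph{tile} is the intersection of a block and a group. Its \emph{input} consists of the $h$ bits of $M$ immediately to its left and the $\tau$ bits immediately above it. Its \emph{output} consists of the bits of $M$ in its last column and in its last row. Each of these four bit strings is kept in one word. The \emph{key} of a tile is the concatenation of its input and the labels of its group. Two tiles of one block with the same key have the same input and the same pattern of free cells, so by~\eqref{eq:dp} they have the same output. The number of possible keys is
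\[
K=2^{h+\tau+\tau\lambda}\le 2^{3h+\lambda}\le n^{3/4}\log^{O(1)}n .
\]

Process the blocks from top to bottom. For each block, clear an array indexed by the keys, and visit the tiles from left to right. The input of the current tile is then known from earlier outputs and the boundary values, and its key is formed in constant time. If the array holds an output for this key, use it. Otherwise evaluate~\eqref{eq:dp} on the tile directly, in $O(h\tau)$ time, and store the output in the array.

The second case occurs at most $K$ times in a block, so the block takes $O(n/\tau+Kh\tau)=O(n/\tau)$ time. The $h$ blocks of the layer therefore take $O(nh/\tau)=O(n\log\log n)$ time in total. The space used is $O(n+K)=O(n)$.

\subsection{The overall procedure}

Start with row $0$ and handle the $O(1+m/\log^2 n)$ layers in order, reusing the same space. The last row contains $M_{m,n}$. This proves the following.

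\begin{theorem}
\label{th:decision}
For planar sequences of lengths $m\le n$ and a number $\delta$, we can decide whether $\delta^*\le\delta$ in $O\bigl((1+m/\log^2 n)\,n\log\log n\bigr)$ time and $O(m+n)$ space.
\end{theorem}

\section{Solving the optimization problem}
\label{sec:opt}

We maintain numbers $\ell<\delta^*\le u$, starting with $\ell=-1$ and $u=\infty$. An entry $d_{ij}$ is \emph{active} if $\ell<d_{ij}<u$, and entries are counted with multiplicity. Since $\delta^*$ is an entry of the matrix, it equals $u$ as soon as no entry is active. To get there quickly, it is enough to test values that lie roughly in the middle of the active entries.

Call an element $x$ of a finite multiset $X$ of reals an \emph{$\alpha$-splitter} of $X$ if at least $\alpha|X|$ elements of $X$ are $\le x$ and at least $\alpha|X|$ are $\ge x$. For example, a median is a $\frac12$-splitter.

\begin{lemma}
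\label{lem:split}
Let $X$ be partitioned into nonempty parts $X_1,\ldots,X_r$. Given the size and an $\alpha$-splitter $x_t$ of each part $X_t$, we can find an $(\alpha/2)$-splitter of $X$ in $O(r)$ time.
\end{lemma}

\begin{proof}
Give $x_t$ the weight $|X_t|$. Let $x$ be the weighted median, that is, the smallest of the $x_t$ such that the parts with $x_t\le x$ have total size at least $|X|/2$. At least an $\alpha$ fraction of each of these parts is $\le x$. By the minimality of $x$, the parts with $x_t\ge x$ also have total size at least $|X|/2$, and at least an $\alpha$ fraction of each of them is $\ge x$. So $x$ is an $(\alpha/2)$-splitter.

To find $x$, compute the ordinary median $y$ of the $x_t$, which takes deterministic linear time~\cite{BFPRT}. The total weights below $y$ and at $y$ tell whether $x<y$, $x=y$ or $x>y$. Unless $x=y$, continue on the side containing $x$, keeping track of the weight discarded below it. The number of candidates at least halves each time, so the total time is $O(r)$.
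\end{proof}

\paragraph{A round of the search.}
Each round has three steps.
\begin{enumerate}
\item Take the layers one at a time. Sort the layer. The active entries of each column are consecutive in its sorted order, so two binary searches give their number and, if there are any, their median. If the layer has active entries, apply Lemma~\ref{lem:split} to the columns containing them, to get a $\frac14$-splitter of these entries. Keep only this splitter and the number of active entries in the layer.

\item If no layer has an active entry, return $u$. Otherwise apply Lemma~\ref{lem:split} to the layers that do, to get a $\frac18$-splitter $\delta$ of all the active entries.

\item Test $\delta$ by Theorem~\ref{th:decision}. If $\delta^*\le\delta$, set $u=\delta$; otherwise set $\ell=\delta$.
\end{enumerate}

Step~3 preserves $\ell<\delta^*\le u$. It deactivates either all the active entries that are $\ge\delta$ or all those that are $\le\delta$, and hence at least one eighth of them. There are $O(n^2)$ entries to begin with, so the algorithm returns $\delta^*$ after $O(\log n)$ rounds.

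Steps~1 and~2 take $O(n\log\log n)$ time per layer, as does Step~3. They use $O(n)$ space for the current layer and two numbers for every other layer. Multiplying the cost of a layer by the numbers of layers and rounds gives the main theorem.

\begin{theorem}
\label{th:main}
The discrete Fr\'echet distance between two planar sequences of lengths $m\le n$ can be computed deterministically in $O\bigl((m+\log^2 n)\,n\log\log n/\log n\bigr)$ time and $O(m+n)$ space. In particular, for $m\ge\log^2 n$ the running time is
\[
O\!\left(\frac{mn\log\log n}{\log n}\right).
\]
\end{theorem}

\section{Discussion and open problems}
\label{sec:discussion}

Two extensions mentioned in~\cite{ABKS} need almost no change. To allow diagonal steps, add $M_{i-1,j-1}$ to the disjunction in~\eqref{eq:dp}, make $M_{0,0}$ the only nonzero boundary value, and include in the key of a tile the bit diagonally above and to the left of it. In any fixed dimension, the method of~\cite{DL} locates a point among $N$ hyperplanes in $O(\log N)$ time after $N^{O(1)}$ preprocessing. Applied to the bisectors, it gives Lemma~\ref{lem:sort} with $s^{O(1)}$ orderings, so labels still have $O(\log\log n)$ bits.

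Our algorithm sorts every layer again in every round. This keeps the space linear, but it also causes the additive term that dominates for $m<\log^2 n$, and we have not tried to optimize that range. It would be interesting to know whether the faster bound of Chan and Hair~\cite{CH26}, or a subquadratic bound for the continuous Fr\'echet distance, has an equally short self-contained proof.

\end{document}
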